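# A short proof of the 2-approximation for penalties in time-inconsistent planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Kraft proved that, in the Kleinberg–Oren model, one can compute in polynomial time penalty fees that lead a present-biased agent to her goal with at most twice the optimal reward. We give a shorter proof using a simpler algorithm. It charges fees only on the edges leaving one set of nodes, and its analysis is a single induction. The same proof improves the ratio from $2$ to $2-\beta$, where $\beta$ is the present bias, and shows that the agent never pays a fee.

## 1. The problem and the result

We use the model of Kleinberg and Oren [3]. A *task graph* is a directed acyclic graph $G=(V,E)$ with edge costs $c\ge 0$, a start $s$ and a target $t\ne s$. Every node lies on an $s$–$t$ path. Let $d(v)$ be the cost of a cheapest path from $v$ to $t$. An agent with *present bias* $\beta\in(0,1]$ assigns to an edge $(v,w)$ the *perceived cost*
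$$\eta(v,w)=c(v,w)+\beta d(w).$$
A reward $r$ is placed at $t$, and the agent starts at $s$. At a node $v\neq t$ she quits if every outgoing edge has perceived cost greater than $\beta r$. Otherwise she follows an outgoing edge of least perceived cost, breaking ties arbitrarily.

A designer may add *penalty fees*, that is, replace $c$ by any costs $c'\ge c$. We write $d'$ and $\eta'$ for the resulting distances and perceived costs. The costs $c'$ are *motivating for $r$* if the agent reaches $t$ however she breaks ties. Let $\mathrm{OPT}$ be the infimum of the rewards for which some $c'\ge c$ is motivating. Determining it is the problem MCC-OPT of [1]. Finally, put
$$\rho=\min_{P}\ \max_{e\in P}\ \eta(e),$$
where $P$ ranges over all $s$–$t$ paths.

**Previous results.** The main result of Albers and Kraft [1, Theorem 3] is a polynomial-time 2-approximation for this problem. They observe that $\rho/\beta\le\mathrm{OPT}$, and they prove that their algorithm MinMaxPathApprox produces fees that are motivating for $2\rho/\beta$. Confining the agent to a cheapest path gives the ratio $1/\beta$ [1, proof of Theorem 1]. Approximation within $1.08192$ is NP-hard [1, Theorem 4]. In [2] the same authors generalize their algorithm to an uncertain bias, again with ratio 2. For a known bias, the proof in [1] is the simplest one I am aware of.

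We prove the following.

> **Theorem.** Given a task graph and $\beta\in(0,1]$, one can compute in polynomial time costs $c'\ge c$ that are motivating for the reward
> $$r=(2-\beta)\,\rho/\beta\ \le\ (2-\beta)\,\mathrm{OPT}.$$
> Under these costs the agent never traverses an edge that carries a fee.

**What is new.** The theorem contains the full approximation guarantee of [1]. It covers the same instances, allows the same arbitrary tie-breaking, and compares against the same lower bound. The main contribution is the simpler proof, which comes from replacing MinMaxPathApprox by a simpler algorithm. There are two by-products:

- The ratio $2-\beta$ is smaller than both $2$ and $1/\beta$ for every $\beta\in(0,1)$.
- The fees serve only as threats, whereas MinMaxPathApprox may make the agent pay.

The proof uses no outside results.

## 2. Proof of the theorem

**Lower bound.** If some $c'\ge c$ is motivating for a reward $r$, the agent walks an $s$–$t$ path on which $\eta\le\eta'\le\beta r$. Hence $\rho/\beta\le\mathrm{OPT}$.

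**The algorithm.** Put $\lambda=2-\beta\ge1$. Define the *weight* of an edge $(v,w)$ as $c(v,w)+\lambda\beta d(w)$, and call the edge *light* if its weight is at most $\lambda\rho$. Let
$$S=\{v\in V:\ t\text{ can be reached from }v\text{ along light edges}\}.$$
The weight of an edge $e$ is at most $\lambda\eta(e)$, so a path attaining $\rho$ consists of light edges. Thus $s,t\in S$.

No edge entering $S$ from outside is light, since its tail would then belong to $S$. Let $\theta$ be the least weight of such an edge, so that $\theta>\lambda\rho$. (If there is no such edge, then $S=V$ and $\theta$ is never used.)

Now raise the cost of every edge leaving $S$ just enough to make its perceived cost at least $\theta$:
$$
c'(v,w)=\begin{cases}\max\{c(v,w),\ \theta-\beta d'(w)\}&\text{if }v\in S\text{ and }w\notin S,\\ c(v,w)&\text{otherwise.}\end{cases}\tag{1}
$$
We process the nodes $v$ in reverse topological order, so $d'(w)$ is known when it is needed.

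> **Lemma.** $d'(v)\le\lambda d(v)$ for every $v\in S$.

*Proof.* We use induction in reverse topological order. The case $v=t$ is trivial. For $v\ne t$, follow a $c$-cheapest path from $v$ to $t$ as far as its next node $y$ in $S$. Let $(v,w)$ be the first edge of this segment and let $L$ be the segment's original cost, so $d(v)=L+d(y)$. Any later edge of the segment starts outside $S$ and so carries no fee. Since $d'(y)\le\lambda d(y)$ by induction,
$$c(v,w)+d'(w)\le L+\lambda d(y).\tag{2}$$

If $(v,w)$ carries no fee, (2) gives $d'(v)\le L+\lambda d(y)\le\lambda d(v)$.

If $(v,w)$ carries a fee, then $w\notin S$, so the last edge of the segment enters $S$ from outside. That edge costs at most $L$, and therefore $\theta\le L+\lambda\beta d(y)$. By (1) and (2),
$$
\begin{aligned}
d'(v)\le c'(v,w)+d'(w)&=\theta+(1-\beta)\,d'(w)\\
&\le L+\lambda\beta d(y)+(1-\beta)\bigl(L+\lambda d(y)\bigr)\\
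&=(2-\beta)L+\lambda d(y)=\lambda d(v).\qquad\square
\end{aligned}
$$

**The agent reaches $t$.** Set $r=\lambda\rho/\beta$, and suppose the agent is at $v\in S\setminus\{t\}$. By the definition of $S$, there is a light edge $(v,w)$ with $w\in S$. It carries no fee, so the lemma gives
$$\eta'(v,w)\le c(v,w)+\lambda\beta d(w)\le\lambda\rho=\beta r.$$
By (1), every edge leaving $S$ has perceived cost at least $\theta>\lambda\rho$. So she neither quits nor leaves $S$, however she breaks ties. Since $s\in S$ and $G$ is acyclic, she reaches $t$, and she pays no fee on the way.

**Running time.** We have $\rho=b(s)$, where $b(t)=0$ and $b(v)=\min_{(v,w)\in E}\max\{\eta(v,w),b(w)\}$. Thus each of $d$, $\rho$, $S$, $\theta$ and $(c',d')$ takes one backward pass over $G$, for $O(|E|)$ arithmetic operations in total. Each $d'(v)$ with $v\ne t$ equals $c(v,w)+d'(w)$ or $\theta+(1-\beta)d'(w)$ for some successor $w$. This recursion has depth less than $|V|$, so for rational input all numbers have polynomial length. This proves the theorem. $\blacksquare$

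## 3. Comparison with the earlier proof

MinMaxPathApprox fixes a path $P$ attaining $\rho$ and a tree of cheapest paths to $t$. It sorts the edges into three classes. The first class gets no fee and the second gets a prohibitive fee. The third consists of the tree edges that branch off $P$. Each of these is charged the cost of the most expensive edge on the tree path that leads through it back to $P$. The analysis in [1] then has three parts:

1. A charging argument shows that distances at most double.
2. This bounds the perceived cost at nodes of $P$.
3. The agent may still leave $P$, so nodes off $P$ need a separate argument. One goes back to the last node of $P$ that she visited and shows three things: she has since been confined to a tree path, the penalized distance to $t$ has not increased along it, and the fee she paid on leaving covers her current edge.

Our lemma replaces part 1, and part 2 remains one line. Part 3, the longest, disappears because the agent never leaves $S$. The cheapest-path tree, the segment maxima and the separate class of prohibitive fees are also no longer needed.

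Three ideas are taken from [1]. These are the lower bound $\rho/\beta$, the plan of bounding how much the fees stretch distances, and the backward construction of a "fence" of fees. In [1] the fence appears in a different algorithm, PathAndFence. Its guarantee requires as input the agent's path under some motivating costs, and it plays no part in the 2-approximation.

The new idea is to put the fence around *all* nodes that reach $t$ along light edges. A path that leaves this set must re-enter it through an edge that is not light, and the weight of that edge pays for the fee charged at the exit.

Fencing an arbitrary path that attains $\rho$ would not work. Take a path of $k+1$ edges of cost 1, and give each edge except the first a free two-edge bypass. Then $\rho=1$ and $\mathrm{OPT}=1/\beta$, and the path of unit edges attains $\rho$. To keep the agent on that path, every bypass must be raised to total cost at least 1. Her perceived cost at $s$ is then at least $1+\beta k$, which is unbounded in $k$. On this graph our algorithm finds $S=V$ and charges nothing.
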